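# IDENTIFIABILITY OF A MULTITYPE BRANCHING PROCESS FROM ITS GENEALOGY

Claude

*Autonomous unpublished manuscript*

Consider a birth–death process whose rates depend on time and on a finite-valued type, which may be partly or wholly hidden. We observe only the genealogy of a sample of the extant individuals. Using a point-process representation of this genealogy, we determine exactly when two such processes give it the same law. For constant rates and a known sampling chance, the number of types and all the rates are identifiable once redundant types are merged, and a single genealogy with $n$ leaves determines them to within order $n^{-1/2}$. With a fossil record, arbitrary time-dependent rates are identifiable. This settles the identifiability problem for the state-dependent speciation and extinction models of macroevolution. We also describe the new ambiguities that arise when types can change at speciation.

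**1. Introduction.** Whether a given trait makes species split faster or die out sooner is a basic question of macroevolution. It is commonly addressed by fitting a multitype birth–death process to the dated phylogeny of living species. The model with two observed types is due to Maddison, Midford and Otto [16]. It has been extended to many types [7], to hidden types [2] and to changes of type at speciation [8]. These models are known as BiSSE, MuSSE, HiSSE and ClaSSE. The data show neither the extinct lineages nor the ancestral types, so one has to ask whether the law of the data determines the rates at all.

For one type the answer is known. Louca and Pennell [15], following an observation of Kubo and Iwasa [10], showed that time-dependent rates enter the law of the genealogy only through one function, the pulled speciation rate. Infinitely many models are therefore *congruent*, meaning that they give the same law. Legried and Terhorst [13, 14] proved that piecewise constant and piecewise polynomial rates are nevertheless identifiable. Identifiability is also restored by fossils [25], or by information on hidden births [5].

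Much less is known for several types. Popovic and Rivas [20] infer the rates of a pure birth process from the types at the leaves and at the adjacent branch-points. The result closest to ours is that of Dragomir, Allman and Rhodes [6]. They point out that identifiability had not been established for state-dependent models, and they prove it for generic constant rates and hidden types when there is no extinction. In the other direction, Tarasov and Uyeda [24] use lumpable Markov chains to construct congruent models with additional hidden types. To our knowledge, it has remained open whether the models with extinction are identifiable, and what their congruence classes are.

We answer both questions. When types are inherited at speciation, we show that all congruences come from two operations: merging redundant types, and rescaling by one positive function of time for each type. This requires no genericity assumption, and the two models may have different numbers of types. The rescaling is trivial for constant or piecewise polynomial rates with a known sampling chance, and for arbitrary rates with a fossil record. When types can change at speciation, a generic model with observed types is still identifiable, but hidden types produce continuous families of congruent models.

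Our method comes from Popovic [18]. She encodes a genealogy by the depths of the successive excursions of its contour process, and describes the subtrees attached along an ancestral line by a Poisson point-process. See [11] and [19] for extensions of the encoding. With several types the depths are no longer independent. However, the subtrees attached to the leftmost ancestral line remain Poisson *given the types on that line*. The law of such a point-process determines the law of its random intensity, and the intensity reveals the hidden type.

Some other ideas are borrowed as well. Merging of states is the lumping of Kemeny and Snell [9]. Larsen and Skou [12] showed, in a different setting, that tests on independent copies of a state determine it up to lumping. The rank arguments in Sections 4 and 5 follow those for hidden Markov chains [3] and for formal series on trees [4].

Two limitations should be noted. The set of types is finite throughout. Also, congruence refers to the whole law of the genealogy, including its number of leaves.

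Section 2 gives the point-process and the classification (Theorems 5, 6 and 8), and Section 3 adds fossils (Theorem 9). Section 4 treats estimation from one large genealogy (Theorem 11), and Section 5 treats changes of type at speciation (Theorem 12).

**2. Genealogy of extant species.** We measure time backward from the present and call it *depth*. A *model* has a finite set $I$ of types. It starts at depth $T$ with one species, whose type has law $\nu$. At depth $t$, independently of the others, a species of type $i$

- splits into two species of type $i$ at rate $\lambda_i(t)$;
- dies at rate $\mu_i(t)$;
- changes to type $j\ne i$ at rate $q_{ij}(t)$.

At depth $0$ it is sampled with chance $\rho_i\in(0,1]$, and we then see its *label* $\ell_i$, an element of a fixed finite alphabet. The types are observed if their labels are distinct, and wholly hidden if their labels are equal.

The rates are left-continuous, with finitely many discontinuities and finite one-sided limits, and the $\lambda_i$ are bounded away from zero. Identities involving derivatives are understood outside a finite set of depths. Let $Q$ have off-diagonal entries $q_{ij}$ and zero row sums, and put $A=Q+\operatorname{diag}(\lambda-\mu)$. Products and quotients of vectors are coordinatewise, and $\mathbf 1_y$ is the indicator of $\{i:\ell_i=y\}$.

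A model is *accessible* if the chain with rates $Q$, started from $\nu$ at depth $T$, has positive chance to be in each type at each depth $t<T$. For constant rates this can be arranged by deleting the types that never occur.

At each split call one daughter left and the other right. The contour process of the family tree then visits the $n$ sampled species in order. Let $y_j$ be the label of the $j$th one. Let $t_j$ be the greatest depth reached by the contour between the $j$th and the $(j+1)$st, which is the depth of their most recent common ancestor.

DEFINITION 1. The *labelled genealogical point-process* is
$$\Pi=(y_1,t_1,y_2,\dots,t_{n-1},y_n).$$
Two models with the same $T$ are *congruent* if they give $\Pi$ the same law conditionally on $n\ge1$.

REMARK 2. As in [18], $\Pi$ is equivalent to the ordered genealogical tree. The order adds no information, since it can be generated by tossing a fair coin at each branch-point of the unordered tree.

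Let $\mathbf G$ be the space of such sequences, with counting measure on $n$ and the labels and Lebesgue measure on the depths. The depth $h(g)$ of $g\in\mathbf G$ is its largest $t_j$, or $0$ if $n=1$. When $n>1$ and the $t_j$ are distinct, cutting at the largest one writes $g=g'\vee_h g''$, where $h=h(g)$.

For a species of type $i$ at depth $t$, let $u_i(t)>0$ be the chance that it has sampled descendants. Let $D_i(t;g)$ be the density of their genealogy, so that $\int D(t;g)\,dg=u(t)$. Conditioning on the first event gives the standard equations [16]
$$u'=Au-\lambda u^2,\qquad u(0)=\rho,\tag{1}$$
and
$$\begin{gathered}\partial_tD(t;g)=\big(A-2\operatorname{diag}(\lambda u)\big)D(t;g),\qquad t>h(g),\\ D(0;y)=\rho\mathbf 1_y,\qquad D(h;g'\vee_hg'')=\lambda(h)D(h;g')D(h;g'').\end{gathered}\tag{2}$$
Write $L_i(t)$ for the probability measure with density $p_i(t;\cdot)=D_i(t;\cdot)/u_i(t)$, and define
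$$b=\lambda u,\qquad K=\operatorname{diag}(u)^{-1}A\operatorname{diag}(u)-\operatorname{diag}(Au/u),\qquad \pi_i=\frac{\nu_iu_i(T)}{\sum_j\nu_ju_j(T)}.\tag{3}$$
The matrix $K$ has off-diagonal entries $k_{ij}=q_{ij}u_j/u_i$ and zero row sums. The conditional law of $\Pi$ is $\sum_i\pi_iL_i(T)$.

The *pulled process* has splitting rates $b_i$, rates of type change $k_{ij}$, no deaths and complete sampling. We recall its well-known relation to the genealogy (see [17, 20]).

LEMMA 1. *The genealogy of the pulled process started from type $i$ at depth $t$ has law $L_i(t)$. The map $t\mapsto L_i(t)$ is continuous in total variation, and $L_i(0)$ is the point mass at $\ell_i$.*

PROOF. By (1) and (2),
$$\begin{gathered}\partial_tp=(K-\operatorname{diag}b)\,p,\qquad p(0;y)=\mathbf 1_y,\\ p(h;g'\vee_hg'')=b(h)p(h;g')p(h;g'').\end{gathered}\tag{4}$$
These are the equations (2) for the pulled process, and their solution is unique. The pulled rates are bounded, so the chance of an event between depths $s$ and $t$ is $O(|t-s|)$. This gives the continuity. □

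Start the pulled process at depth $t$, from any law on types. Let $\xi_s$, $0\le s\le t$, be the type on its leftmost line of descent. Let $\Xi$ be the set of pairs $(s,g)$ such that a subtree with genealogy $g$ branches off this line at depth $s$. Then $\Xi$ is a function of $\Pi$: the depths $s$ are the successive record values of $t_1,t_2,\dots$, and the corresponding $g$ is the stretch of $\Pi$ following that record, up to the next record or the end.

LEMMA 2. *The process $\xi$ is a Markov chain with rates $K$, run toward the present. Given $\xi$, the set $\Xi$ is a Poisson point-process on $(0,t]\times\mathbf G$ with intensity*
$$\Gamma(ds\times dg)=b_{\xi_s}(s)\,ds\,L_{\xi_s}(s)(dg).$$

PROOF. A split does not change the type of the left daughter. We may therefore generate $\xi$ first, and then place splits on the line at rate $b_{\xi_s}(s)$. The right daughters start independent pulled processes, whose genealogies have the laws given by Lemma 1. Independent marking of a Poisson process gives the result. □

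The next lemma shows that the hidden type can be read from $\Gamma$.

LEMMA 3. *For $0<s\le t$, the law of the pair $\big(b_{\xi_s}(s),L_{\xi_s}(s)\big)$ is determined by the law of the genealogy.*

PROOF. For measurable $\phi$ with $0\le\phi\le1$ and for $0\le z<1$, Lemma 2 gives
$$\mathbf E\prod_{x\in\Xi}(1-z\phi(x))=\mathbf E\exp\Big(-z\int\phi\,d\Gamma\Big).$$
The mass of $\Gamma$ is bounded, so the right side is entire in $z$. Hence the law of $\Xi$ determines the Laplace functional of $\Gamma$, and so its law. This is the classical uniqueness property of Cox processes.

Almost surely $\xi$ is constant on some interval $(s-\varepsilon,s]$. By Lemma 1 and the left-continuity of $b$,
$$r\,\Gamma\big((s-1/r,s]\times\cdot\,\big)\longrightarrow b_{\xi_s}(s)L_{\xi_s}(s)\qquad\text{as }r\to\infty,$$
in total variation. The mass and the normalization of this limit are the required pair. □

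Write $i\sim_tj$ if $L_i(t)=L_j(t)$. We now describe this relation through the rates. To a partition of $I$ we associate the space $V$ of vectors that are constant on its blocks. A matrix preserves $V$ exactly when, for each block $C$, its row sums over $C$ are constant on every block.

DEFINITION 3. A *merging* is a family of partitions $(\mathcal P_t)_{0<t\le T}$, with spaces $V_t$, such that:

(a) $\mathcal P_t$ refines $\mathcal P_s$ for $s<t$, and the label is constant on all blocks;

(b) $b(t)\in V_t$ and $K(t)V_t\subset V_t$ for all but finitely many $t$.

A model is *reduced* if its only merging consists of singletons.

By (a), a merging changes only finitely often, and types merged at one depth stay merged up to the present. A model is therefore reduced whenever the pairs $(\ell_i,\rho_i\lambda_i(0+))$ are distinct. In particular, every model with observed types is reduced.

LEMMA 4. *The classes of $\sim_t$, $0<t\le T$, form a merging, and every merging refines it.*

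PROOF. The main point is that the transition matrices of $\xi$ respect the classes and are invertible. Let $V_t$ be the space associated with $\sim_t$, and put $P_{t,s}(i,j)=\mathbf P[\xi_s=j\mid\xi_t=i]$. Lemma 3, applied to processes started from a single type, gives
$$b(t)\in V_t,\qquad P_{t,s}V_s\subset V_t\quad(0<s\le t).\tag{5}$$
Since $\partial_tP_{t,s}=K(t)P_{t,s}$, the matrices $P_{t,s}$ are invertible. By (5), the spaces $U_t=P_{t,0}^{-1}V_t$ increase with $t$. Thus $(0,T]$ splits into finitely many intervals, possibly degenerate, on which $U_t$ is constant.

On each interval, $V_t=P_{t,0}U_t$ varies continuously and has only finitely many possible values, so it is constant. Take $s$ and $t$ in consecutive intervals and let them tend to the common endpoint. Then $P_{t,s}$ tends to the identity, and (5) shows that the first space is contained in the second. Hence the partitions are nested.

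If $i\sim_tj$, it follows that $L_i(s)=L_j(s)$ for all $s<t$, and letting $s\to0$ gives $\ell_i=\ell_j$. Inside an interval of constancy, differentiating (5) at $s=t$ gives $K(t)V_t\subset V_t$. So the classes form a merging.

Now let $(V_t)$ be the spaces of any merging. We claim that $p(t;g)\in V_t$ for $t>h(g)$, whenever the depths in $g$ are distinct and avoid the exceptional set in (b). This follows from (4) by induction on the number of leaves. The vectors $\mathbf 1_y$ lie in every $V_t$. The differential equation preserves $V_t$ on each interval of constancy, and the spaces increase. Finally, $V_h$ contains $b(h)$ and is closed under products. Thus $L_i(t)$ is constant on the blocks at depth $t$. □

To compare two models we form their *union*, which has type set $I\sqcup\tilde I$ and no transitions between the two parts. Tildes always refer to the second model.

THEOREM 5. *Two models are congruent if and only if their union has a merging such that $\pi(C)=\tilde\pi(C)$ for every block $C$ at depth $T$. If they are congruent and accessible, every class of $\sim_t$ in the union contains types of both models.*

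PROOF. Given such a merging, Lemma 4 yields $\sum\pi_iL_i(T)=\sum\tilde\pi_iL_i(T)$.

Conversely, suppose these mixtures are equal. Apply Lemma 3 to the union, started once from $\pi$ and once from $\tilde\pi$. For every class $C$ of $\sim_t$ we get
$$\mathbf P[\xi_t\in C]=\mathbf P[\tilde\xi_t\in C].$$
Taking $t=T$ shows that the merging of Lemma 4 has the required property.

For $t<T$, accessibility makes one side positive, hence both, so $C$ meets both type sets. By nesting and the continuity of $L_i$, the classes at $T$ are those at depths just below $T$. □

For reduced models the congruence class has an explicit parametrization.

THEOREM 6. *Two reduced accessible models are congruent if and only if, after renaming types, they have the same types and labels and there are positive, continuous, piecewise $C^1$ functions $c_i$ on $[0,T]$ such that*
$$\begin{gathered}\tilde\lambda=c\lambda,\qquad \tilde A=\operatorname{diag}(c)^{-1}A\operatorname{diag}(c)-\operatorname{diag}(c'/c),\\ \tilde\rho=\rho/c(0),\qquad \tilde\nu\propto\nu\,c(T).\end{gathered}\tag{6}$$

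PROOF. If (6) holds, substitution shows that $u/c$ solves (1) for the second model. So $\tilde u=u/c$, and the two models have the same $b$, $K$ and $\pi$. They are congruent by Lemma 1.

Suppose they are congruent. By Theorem 5 and reducedness, each class of $\sim_t$ contains exactly one type of each model. By nesting, this pairing does not depend on $t$. After identifying paired types, Lemma 4 and Theorem 5 give $\tilde\ell=\ell$, $\tilde b=b$, $\tilde K=K$ and $\tilde\pi=\pi$.

Put $c=u/\tilde u$. All of (6) except the diagonal of $\tilde A$ now follows from (3) and the initial condition in (1). For the diagonal, rewrite (1) as
$$A_{ii}=u_i'/u_i+b_i-\sum_{j\ne i}k_{ij}$$
and subtract the same identity for the second model. □

With one type this is the theorem of [15]. If the extinction rates are bounded away from zero, every $c$ that is close to $\mathbf 1$ in $C^1$ and has $c(0)=\mathbf 1$ defines a congruent model. So there is one free function for each type. The usual modelling assumptions remove some or all of this freedom.

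From now on, we say that *sampling is known* if $\rho_i$ is a given function of $\ell_i$, the same for all models under consideration.

COROLLARY 7. *Consider two congruent, reduced, accessible models with known sampling, and pair their types as in Theorem 6.*

(a) *If all rates of both models are piecewise polynomial, the models are equal. The same holds if their speciation rates are piecewise constant and their other rates are arbitrary.*

(b) *If $Q$ and $\tilde Q$ are constant and $Q$ is irreducible, then $\tilde Q=Q$. At every depth the models then have the same ratios $\lambda_i/\lambda_j$ and the same differences $(\lambda_i-\mu_i)-(\lambda_j-\mu_j)$.*

PROOF. Known sampling gives $c(0)=\mathbf 1$.

For (a), on each piece $c_i=\tilde\lambda_i/\lambda_i$ is rational, while $c_i'/c_i=A_{ii}-\tilde A_{ii}$ is a polynomial. The logarithmic derivative of a rational function vanishes at infinity, so this polynomial is zero. Under either hypothesis, then, $c_i$ is piecewise constant. Being continuous, it equals $1$.

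For (b), $\tilde q_{ij}=q_{ij}c_j/c_i$ is constant, so $c_i=c_j$ whenever $q_{ij}>0$. By irreducibility all the $c_i$ are equal. The claims follow from (6) and $A\mathbf 1=\lambda-\mu$. □

Part (b) says that the effect of a trait on diversification is identifiable even when the time course of diversification is not.

REMARK 4. Suppose in (a) that each model has instead a single unknown sampling chance. The same proof gives $c_i=\rho/\tilde\rho$. The law then determines exactly $\ell$, $\rho\lambda$, $\lambda-\mu$, $Q$ and $\nu$. For one type and constant rates this is due to Stadler [21].

For constant rates we can dispense with reducedness. A *lumping* is a partition such that $\ell$, $\lambda$ and $\mu$ are constant on its blocks and $QV\subset V$. Its *quotient* is the model whose types are the blocks, with the induced labels, rates and initial law.

THEOREM 8. *Assume constant rates and known sampling. For every $t$, the classes of $\sim_t$ form the coarsest lumping. Two accessible models are congruent if and only if their quotients by their coarsest lumpings are equal up to renaming types.*

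PROOF. We show that mergings and lumpings lead to the same classes. For a lumping we have $\rho,\lambda\in V$ and $AV\subset V$. Hence $u(t)\in V$ by (1). By (3), the constant family of partitions is a merging.

Conversely, let $V$ be the space associated with $\sim_t$ for all small $t>0$. Then $\rho\in V$ and $\rho\lambda=b(0+)\in V$, so $\lambda\in V$. For small $t$ we obtain in turn
$$u=b/\lambda\in V,\qquad u'\in V,\qquad Au=u'+\lambda u^2\in V.$$
Solving (3) for $A$ gives $AV\subset V$. Thus $\lambda-\mu=A\mathbf 1\in V$ and $QV\subset V$, so this partition is a lumping. By the first paragraph it is a merging at all depths. Lemma 4 and nesting now prove the first assertion.

Apply this to each model and to their union. If the models are congruent, Theorem 5 shows that the classes of the union pair off the types of the two quotients. The pairing preserves labels and rates. As $u(T)$ is constant on classes, $\pi(C)=\tilde\pi(C)$ for all $C$ is equivalent to $\nu(C)=\tilde\nu(C)$ for all $C$. So the quotients are equal.

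Conversely, equal quotients define a lumping of the union, to which Theorem 5 applies. □

In particular, accessible constant-rate models in which the triples $(\ell_i,\lambda_i,\mu_i)$ are distinct are identifiable, together with their number of types. Also, by Theorem 5, an accessible constant-rate model with known sampling in which $\lambda$ or $\mu$ depends on the type is never congruent to a one-type model, however the rates of the latter vary in time.

**3. Genealogy with a fossil record.** Suppose now that a species of type $i$ also leaves fossils at rate $\psi_i(t)>0$, without being affected by this, as in [22]. The function $\psi$ has the same regularity as the other rates. Fossils carry a depth but no label.

We observe the smallest subtree spanning the sampled extant species and the fossils. Congruence refers to its law given that it is nonempty. The space $\mathbf G$ now consists of the ordered shapes of such trees, with the labels of the extant leaves and the depths of the branch-points and fossils.

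Here a *lumping* is a family of partitions satisfying Definition 3(a) such that, for all but finitely many $t$,
$$\rho,\ \lambda(t),\ \mu(t),\ \psi(t)\in V_t,\qquad Q(t)V_t\subset V_t.$$
We do not assume that sampling is known.

THEOREM 9. *Two models with a fossil record are congruent if and only if their union has a lumping such that $\nu$ and $\tilde\nu$ agree on the blocks at depth $T$. In particular, two congruent accessible models that have no nontrivial lumping have the same $\ell,\lambda,\mu,\psi,Q,\rho$ and $\nu$, up to renaming types.*

PROOF. We first carry over the argument of Section 2. We then use the observation, made for one type in [25], that the chance for a fossil to have observed descendants reveals $u$.

Let $u$ be the chance of a nonempty observed tree. Equation (1) becomes
$$u'=Au-\lambda u^2+\psi(\mathbf 1-u),\qquad u(0)=\rho.\tag{7}$$
The matrix in (2) acquires the term $-\operatorname{diag}\psi$. At a fossil with observed descendants, $D$ is multiplied by $\psi$. At a fossil without them, $D$ starts from $\psi(\mathbf 1-u)$.

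Keep the definitions (3), and put
$$\kappa=\psi(\mathbf 1-u)/u,\qquad K^*=K-\operatorname{diag}\kappa.$$
Then $p=D/u$ solves $\partial_tp=(K^*-\operatorname{diag}(b+\psi))p$. Its rules at extant leaves and at branch-points are those of (4). At the two kinds of fossil it is multiplied by $\psi$, or starts from $\kappa$. So Lemma 1 holds for a pulled process that also leaves fossils at rate $\psi$ and ends in a fossil at rate $\kappa$.

The type on the leftmost line is now a killed chain with generator $K^*$. Given its path, the attached subtrees and the nonterminal fossils form independent Poisson processes until the killing depth. Their intensities are $\Gamma$ and $\psi_{\xi_s}(s)\,ds$. The proof of Lemma 3 therefore determines the law of $(b_{\xi_s}(s),\psi_{\xi_s}(s),L_{\xi_s}(s))$, with a zero limiting intensity indicating that the line has ended.

The transition matrices of the killed chain are still invertible. The proofs of Lemma 4 and Theorem 5 thus apply with Definition 3(b) replaced by
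$$b(t),\ \psi(t)\in V_t,\qquad K^*(t)V_t\subset V_t.\tag{8}$$
In the induction for $p$, now on the number of vertices, the two new rules preserve $V_t$ because $\psi\in V_t$ and $\kappa=-K^*\mathbf 1\in V_t$.

It remains to identify these mergings with lumpings. Under (8),
$$u=\frac{\psi}{\psi+\kappa}\in V_t.$$
Hence $\rho$, $\lambda=b/u$ and $u'$ lie in $V_t$, and so does $Au$ by (7). By (3), $A$ preserves $V_t$, which gives $\mu\in V_t$ and $QV_t\subset V_t$. Conversely, for a lumping, (7) gives $u(t)\in V_t$, and (8) follows.

Since $u(T)\in V_T$, agreement of $\pi$ and $\tilde\pi$ on blocks is equivalent to agreement of $\nu$ and $\tilde\nu$. The last assertion follows by pairing types as in Theorem 6. □

**4. Asymptotics for a single genealogy.** In practice one sees a single tree. We show that this suffices, by cutting its point-process at the large depths. In this section and the next, rates are constant, sampling is known and there are no fossils.

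Write $\theta=(\ell,\lambda,\mu,Q)$. For a probability vector $\pi$, let
$$M(\theta,\pi)=\sum_i\pi_iL_i(1).$$
This is the law of the genealogy when $T=1$ and $\nu\propto\pi/u(1)$. Enumerate as $F_1,F_2,\dots$ the subsets of $\mathbf G$ obtained by fixing $n$ and the labels and restricting each depth to a rational subinterval of $(0,1)$. Put
$$\|M\|^2=\sum_j2^{-j}M(F_j)^2.$$
By (1) and (2), each $M(\theta,\pi)(F_j)$ is smooth in the rates and in $\pi$. It extends smoothly past parameter values at which some $\mu_i$, $q_{ij}$ or $\pi_i$ vanishes.

It will be convenient to allow ties between depths. A *formal genealogy* is either a label, of depth $0$, or an expression $g'\vee_hg''$, of depth $h$, where $g'$ and $g''$ are formal genealogies of depth at most $h$. The recursion (2) defines $D$ for these too. For a fixed shape, $D$ and its parameter derivatives are continuous in the depths. Identities between densities that hold almost everywhere therefore hold for all formal genealogies.

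We first prove an infinitesimal version of Theorem 8.

LEMMA 10. *Suppose that $Q$ is irreducible and that $\theta$ has no nontrivial lumping. If the derivative of $M(\theta,\pi)(F_j)$ in a direction $(\dot\lambda,\dot\mu,\dot Q,\dot\pi)$ vanishes for every $j$, then that direction is zero.*

PROOF. The idea is that such a direction defines a derivation of the algebra $\mathbb R^I$, which has no nonzero derivations.

Let $f=\lambda D=bp$ and $R=\operatorname{diag}(\lambda)A\operatorname{diag}(\lambda)^{-1}$. Then
$$\begin{gathered}\partial_tf=(R-2\operatorname{diag}b)f,\qquad f(0;y)=\rho\lambda\mathbf 1_y,\\ f(h;g'\vee_hg'')=f(h;g')f(h;g'').\end{gathered}\tag{9}$$
Fix $0<t<1$. The vectors $f(t;g)$, for formal $g$ of depth at most $t$, span a subalgebra of $\mathbb R^I$. No coordinate vanishes on it, because $\int f_i(t;g)\,dg=b_i(t)>0$. If coordinates $i$ and $j$ agree on it, then $L_i(t)=L_j(t)$, and $i=j$ by Theorem 8. Hence the subalgebra is all of $\mathbb R^I$.

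The density of $M(\theta,\pi)$ is $\sum_i\pi_if_i(1;g)/b_i(1)$. By hypothesis its derivative vanishes almost everywhere, and so at every formal genealogy. At $g\vee_tg'$ the density equals
$$\sum_iz_if_i(t;g)f_i(t;g'),\tag{10}$$
where $z$ is the row vector $\pi/b(1)$ multiplied by the solution matrix of (9) from $t$ to $1$. By irreducibility, every $z_i$ is positive.

Suppose a finite combination $\sum_g\gamma_gf(t;g)$ is zero. Sum (10) with the weights $\gamma_g$ and differentiate, to get
$$\sum_iz_i\Big(\sum_g\gamma_g\dot f_i(t;g)\Big)f_i(t;g')=0\qquad\text{for all }g'.$$
Thus $\sum_g\gamma_g\dot f(t;g)=0$. There is therefore a linear map $\Delta$ with $\dot f(t;g)=\Delta f(t;g)$ for all $g$.

The last rule in (9) gives $\Delta(vw)=(\Delta v)w+v\,\Delta w$. For a coordinate vector $e_i=e_i^2$ this reads $\Delta e_i=2e_i\Delta e_i$, which forces $\Delta e_i=0$. So $\dot f(t;g)=0$ for all $t\in(0,1)$ and all $g$ of depth at most $t$.

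Letting $t\to0$ with $g$ a single leaf gives $\dot\lambda=0$, and so $\dot b(0)=0$. Differentiating the differential equation in (9) gives $\dot R=2\operatorname{diag}\dot b(t)$ for all $t$. Letting $t\to0$ gives $\dot R=0$, whence $\dot Q=0$ and $\dot\mu=0$. Finally $\dot\pi=0$, since the vectors $f(1;g)$ span $\mathbb R^I$. □

We now define the estimator. Cut the observed $\Pi$ at all depths $t_j>1$. Let $N$ be the number of pieces and $\hat M$ their empirical law. Let $\Theta_{m,r}$ be the compact set of parameters with $m$ types, any labels, and
$$1/r\le\lambda_i\le r,\qquad\mu_i\le r,\qquad|q_{ii}|\le r.$$
Order the pairs of positive integers $(m,r)$ by $m+r$, breaking ties by $m$. Take the first pair for which
$$\min_{\theta'\in\Theta_{m,r},\ \pi'}\|\hat M-M(\theta',\pi')\|\le N^{-1/3},$$
and let $(\hat\theta,\hat\pi)$ be a measurably chosen minimizer. If there is no such pair, choose it arbitrarily.

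For parameters with equally many types, let $d(\theta',\theta)$ be the minimum, over renamings of types, of the Euclidean distance between the rates plus the number of unequal labels.

THEOREM 11. *Fix $\theta$ with irreducible $Q$ and no nontrivial lumping. Consider any sequence of origins $T>1$ and initial laws along which, given $n\ge1$, the number of leaves $n$ tends to infinity in probability. Then $\hat\theta$ has the correct number of types with probability tending to one, and $\sqrt n\,d(\hat\theta,\theta)$ is bounded in probability.*

REMARK 5. By the classical limit theorems ([1], Chapter V), the hypothesis on $n$ holds as $T\to\infty$ whenever the process is critical or supercritical.

PROOF OF THEOREM 11. The pieces form a sample from a mixture with unknown weights, and our bounds will be uniform in these weights.

Realize $\Pi$ by the pulled process, and condition on its history from depth $T$ to depth $1$. The $N$ pieces are then independent, with laws $L_i(1)$ according to the types at depth $1$. If $\pi_N$ is the empirical law of those types, the conditional expectations satisfy
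$$\mathbf E\|\hat M-M(\theta,\pi_N)\|^2\le1/N,\qquad \mathbf E\,n\le Ne^{\max_i\lambda_i}.\tag{11}$$
So $n/N$ is bounded in probability, and $N\to\infty$ in probability.

Let $m$ be the true number of types, and let $r$ be least with $\theta\in\Theta_{m,r}$. Suppose $M(\theta',\pi')=M(\theta,\pi)$ with $\theta'\in\Theta_{m',r'}$. By irreducibility, $\theta$ is accessible for every $\pi$. By Theorem 8, it is a quotient of the accessible part of $\theta'$. Hence $m'\ge m$ and $r'\ge r$, and if $m'=m$ then $d(\theta',\theta)=0$.

By compactness, the mixtures belonging to the finitely many pairs before $(m,r)$ are at positive distance from the set of all $M(\theta,\pi)$. By (11), the estimator selects $(m,r)$ with probability tending to one. On that event,
$$\|M(\hat\theta,\hat\pi)-M(\theta,\pi_N)\|\le2\|\hat M-M(\theta,\pi_N)\|.$$
It remains to find $\varepsilon>0$ such that
$$\|M(\theta',\pi')-M(\theta,\pi)\|\ge\varepsilon\,d(\theta',\theta)\qquad\text{for all }\theta'\in\Theta_{m,r}\text{ and all }\pi,\pi'.\tag{12}$$

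If (12) fails, take a convergent sequence $(\theta^k,\pi'^k,\pi^k)$ with $d(\theta^k,\theta)>0$ along which the left side is $o(d(\theta^k,\theta))$. The limiting mixtures are equal. After renaming types we may therefore assume that $\theta^k\to\theta$, with the same labels. By Lemma 3, $\pi'^k$ and $\pi^k$ have a common limit $\pi$.

Along a subsequence, the normalized differences $(\theta^k-\theta,\pi'^k-\pi^k)$ converge to a unit vector. The derivative of every $M(\theta,\pi)(F_j)$ in that direction vanishes, which contradicts Lemma 10. □

**5. Changes of type at speciation.** Lemma 2 used the fact that daughters inherit their parent's type. We finish by showing what happens without it.

Let a species of type $i$ split into a left daughter of type $j$ and a right daughter of type $k$ at rate $\lambda_{ijk}=\lambda_{ikj}$. Define
$$B(v,w)_i=\sum_{j,k}\lambda_{ijk}v_jw_k,\qquad A=Q-\operatorname{diag}\big(B(\mathbf 1,\mathbf 1)+\mu\big)+2B(\mathbf 1,\cdot).$$
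The rates and the pair $(A,B)$ are linear functions of each other. Equations (1) and (2) become
$$\begin{gathered}u'=Au-B(u,u),\qquad\partial_tD=AD-2B(u,D),\\ D(h;g'\vee_hg'')=B\big(D(h;g'),D(h;g'')\big),\end{gathered}\tag{13}$$
with the same initial values. Treating $\nu$ as a row vector, the density of $\Pi$ is $\nu D(T;g)/Z$, where $Z=\nu u(T)$.

DEFINITION 6. A model with $m$ types is *nondegenerate* if:

(a) the vectors $\mathbf 1_y$ and their iterated $B$-products span $\mathbb R^m$;

(b) the bilinear form $\nu B(v,w)$ has rank $m$;

(c) the only linear map $\Delta$ with $\Delta B(v,w)=B(\Delta v,w)+B(v,\Delta w)$ for all $v,w$ is zero.

These conditions hold when $B(v,w)=\lambda vw$ with distinct $\lambda_i$ and all $\nu_i>0$. Indeed, (a) follows from a Vandermonde determinant, (b) is clear, and (c) follows as in Lemma 10. They are rank conditions on matrices that are polynomial in the parameters. So they hold outside a proper algebraic subset of any affine family containing such a model.

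THEOREM 12. *A model with $m$ types is congruent to a given nondegenerate model with $m$ types if and only if there is an invertible matrix $S$ such that, for all $y,v,w$,*
$$S\mathbf 1_y=\tilde{\mathbf 1}_y,\qquad\tilde AS=SA,\qquad\tilde B(Sv,Sw)=SB(v,w),\qquad\tilde\nu S=\nu.\tag{14}$$
*The matrix $S$ is unique.*

PROOF. If (14) holds, then $Su$ and $SD$ solve (13) for the second model, so the densities agree. Uniqueness of $S$ follows from (a).

For necessity, we construct a matrix $S_t$ at each depth and show that it is constant. Congruence gives, for all formal genealogies $g,g'$ of depth at most $T$,
$$\nu B\big(D(T;g),D(T;g')\big)/Z=\tilde\nu\tilde B\big(\tilde D(T;g),\tilde D(T;g')\big)/\tilde Z.$$
By (a), the vectors $D(t;g)$ with $g$ of depth $0$ span $\mathbb R^m$ for every $t$. By (b), the left side is a kernel of rank $m$. Hence the vectors $\tilde D(T;g)$ also span, and the form $\tilde\nu\tilde B$ has rank $m$.

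The linear relations among the $D(T;g)$, and those among the $\tilde D(T;g)$, are therefore both the relations among the rows of this kernel. So $\tilde D(T;g)=S_TD(T;g)$ for an invertible $S_T$.

Let $\Phi(T,t)$ be the solution matrix of the linear equation in (13), and put $S_t=\tilde\Phi(T,t)^{-1}S_T\Phi(T,t)$. Then
$$\tilde D(t;g)=S_tD(t;g)\qquad\text{whenever }h(g)\le t.\tag{15}$$
Integrating (15) over $g$ gives $\tilde u(t)=S_tu(t)$. Applying it to $g\vee_tg'$ gives
$$\tilde B(S_tv,S_tw)=S_tB(v,w).\tag{16}$$
Differentiating (16) shows that $S_t^{-1}S_t'$ satisfies the identity in (c). Thus $S_t=S$ is constant.

Now differentiate (15). The terms in $B$ cancel by (16), leaving $\tilde AS=SA$. At $t=0$, (15) gives $S\mathbf 1_y=\tilde{\mathbf 1}_y$, and so $S\mathbf 1=\mathbf 1$. Equality of the densities gives $\tilde\nu S/\tilde Z=\nu/Z$, and applying both sides to $\mathbf 1$ gives $Z=\tilde Z$. □

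Call a model *budding* if one daughter always keeps the parent's type, as in the transmission models of [23]. This means that $B(v,v)=v\,(\Lambda v)$ for a nonnegative matrix $\Lambda$. Below, "generic" means outside a proper algebraic subset, and models are compared with others having the same number $m$ of types, up to renaming.

COROLLARY 13. (a) *A nondegenerate model with observed types is identifiable.*

(b) *A nondegenerate model with $a<m$ distinct labels, and with all rates and all $\nu_i$ positive, lies in an $m(m-a)$-parameter family of distinct congruent models.*

(c) *For $m\ge3$, a generic budding model is identifiable among budding models, whatever its labels. For two wholly hidden types, its class contains at most three budding models, and it contains more than one on a nonempty open set of parameters.*

PROOF. In (a), $S$ maps the $m$ coordinate vectors to indicators of disjoint nonempty sets, so it is a permutation matrix.

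In (b), the matrices fixing the vectors $\mathbf 1_y$ form an affine space of dimension $m(m-a)$. For those near the identity, (14) defines positive rates and a positive initial law. The resulting models are distinct, even up to renaming, by the uniqueness of $S$.

For (c), suppose both models are budding. By (14), each row $s$ of $S$ satisfies
$$\sum_is_iv_i(\Lambda v)_i=\Big(\sum_is_iv_i\Big)\Big(\sum_j\gamma_jv_j\Big)$$
for some vector $\gamma$. Compare coefficients. If $s_i\ne0=s_j$, then $\Lambda_{ij}=\gamma_j$. Generically the off-diagonal entries of each column of $\Lambda$ are distinct, so $s$ has either one nonzero entry or no zero entry. In the second case $\gamma_i=\Lambda_{ii}$, and the identity is equivalent to
$$s_i(\Lambda_{ij}-\Lambda_{jj})=-s_j(\Lambda_{ji}-\Lambda_{ii})\qquad(i\ne j).\tag{17}$$

If $m\ge3$, multiply (17) over the pairs $(1,2),(2,3),(3,1)$ and cancel $s_1s_2s_3$. This gives a polynomial equation in $\Lambda$ that fails for positive diagonal $\Lambda$, and hence fails generically. Each row of $S$ then has one nonzero entry. Since $S\mathbf 1=\mathbf 1$, the matrix $S$ is a permutation.

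If $m=2$, then (17) and $s_1+s_2=1$ generically give just one further row. The three possible rows form three unordered pairs, which gives the upper bound.

Finally, take a two-type budding model with $\Lambda$, $\mu$, $\nu$, $q_{12}$ and $q_{21}$ positive, and with $\Lambda_{21}=\Lambda_{11}$ and $\Lambda_{12}\ne\Lambda_{22}$. For generic parameters near it, the further row $s$ is close to $(0,1)$ but different from it. The matrix $S$ with rows $(1,0)$ and $s$ is then close to the identity, so (14) defines a congruent budding model with positive parameters. As $S$ is unique and is not a permutation, this model is not a renaming of the original. □

## REFERENCES

[1] ATHREYA, K. B. and NEY, P. E. (1972). *Branching Processes*. Springer, New York.

[2] BEAULIEU, J. M. and O'MEARA, B. C. (2016). Detecting hidden diversification shifts in models of trait-dependent speciation and extinction. *Syst. Biol.* **65** 583–601.

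[3] BLACKWELL, D. and KOOPMANS, L. (1957). On the identifiability problem for functions of finite Markov chains. *Ann. Math. Statist.* **28** 1011–1015.

[4] BOZAPALIDIS, S. and LOUSCOU-BOZAPALIDOU, O. (1983). The rank of a formal tree power series. *Theoret. Comput. Sci.* **27** 211–215.

[5] DIESELHORST, T. and STADLER, T. (2026). Information on hidden birth events restores identifiability in phylodynamic inference. arXiv:2604.17926.

[6] DRAGOMIR, D., ALLMAN, E. S. and RHODES, J. A. (2023). Parameter identifiability of a multitype pure-birth model of speciation. *J. Comput. Biol.* **30**. arXiv:2206.09057.

[7] FITZJOHN, R. G. (2012). Diversitree: Comparative phylogenetic analyses of diversification in R. *Methods Ecol. Evol.* **3** 1084–1092.

[8] GOLDBERG, E. E. and IGIĆ, B. (2012). Tempo and mode in plant breeding system evolution. *Evolution* **66** 3701–3709.

[9] KEMENY, J. G. and SNELL, J. L. (1960). *Finite Markov Chains*. Van Nostrand, Princeton.

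[10] KUBO, T. and IWASA, Y. (1995). Inferring the rates of branching and extinction from molecular phylogenies. *Evolution* **49** 694–704.

[11] LAMBERT, A. and STADLER, T. (2013). Birth–death models and coalescent point processes: The shape and probability of reconstructed phylogenies. *Theor. Popul. Biol.* **90** 113–128.

[12] LARSEN, K. G. and SKOU, A. (1991). Bisimulation through probabilistic testing. *Inform. and Comput.* **94** 1–28.

[13] LEGRIED, B. and TERHORST, J. (2022). A class of identifiable phylogenetic birth–death models. *Proc. Natl. Acad. Sci. USA* **119** e2119513119.

[14] LEGRIED, B. and TERHORST, J. (2023). Identifiability and inference of phylogenetic birth–death models. *J. Theoret. Biol.* **568** 111520.

[15] LOUCA, S. and PENNELL, M. W. (2020). Extant timetrees are consistent with a myriad of diversification histories. *Nature* **580** 502–505.

[16] MADDISON, W. P., MIDFORD, P. E. and OTTO, S. P. (2007). Estimating a binary character's effect on speciation and extinction. *Syst. Biol.* **56** 701–710.

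[17] NEE, S., MAY, R. M. and HARVEY, P. H. (1994). The reconstructed evolutionary process. *Philos. Trans. R. Soc. B* **344** 305–311.

[18] POPOVIC, L. (2004). Asymptotic genealogy of a critical branching process. *Ann. Appl. Probab.* **14** 2120–2148.

[19] POPOVIC, L. and RIVAS, M. (2014). The coalescent point process of multi-type branching trees. *Stochastic Process. Appl.* **124** 4120–4148.

[20] POPOVIC, L. and RIVAS, M. (2014). Topology and inference for multi-type Yule trees. arXiv:1409.2957.

[21] STADLER, T. (2009). On incomplete sampling under birth–death models and connections to the sampling-based coalescent. *J. Theoret. Biol.* **261** 58–66.

[22] STADLER, T. (2010). Sampling-through-time in birth–death trees. *J. Theoret. Biol.* **267** 396–404.

[23] STADLER, T. and BONHOEFFER, S. (2013). Uncovering epidemiological dynamics in heterogeneous host populations using phylogenetic methods. *Philos. Trans. R. Soc. B* **368** 20120198.

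[24] TARASOV, S. and UYEDA, J. Nonidentifiability of state-dependent diversification models (SSEs) is ubiquitous but not problematic for phylogenetics. Preprint, bioRxiv.

[25] TRUMAN, K., VAUGHAN, T. G., GAVRYUSHKIN, A. and GAVRYUSHKINA, A. (2025). The fossilized birth–death model is identifiable. *Syst. Biol.* **74** 112–123.
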